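\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sR}{\mathsf{R}}
\begin{document}
\title{Quantum Dynamical $R$-matrices and Interpolation Projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Arutyunov-Frolov theorem on the $R$-matrix
quantization of the rational Ruijsenaars-Schneider model. In a known gauge,
where the $R$-matrix is built from a divided difference, we expand the
coordinate and momentum matrices in the projectors of Lagrange interpolation.
A single exchange formula then yields both the relations of the quantum
cotangent bundle and the $L$-operator algebra. The quantum trace formula is
reduced to the cyclicity of the ordinary trace, and the integrals of motion
are shown to commute in every representation of the $L$-operator algebra.
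\end{abstract}

\section{Introduction}
The Poisson brackets of the Lax matrices of the Calogero-Moser and
Ruijsenaars-Schneider (RS) systems \cite{R} are governed by $r$-matrices that
depend on the particle coordinates \cite{AT,Sur}. For the rational RS model
these dynamical $r$-matrices were quantized by Arutyunov and Frolov \cite{AF}.
Their algebra remains in use, for instance in the recent quantization of the
spin model \cite{AH}.

The theorem of \cite{AF} concerns two matrices $R$ and $\bar R$ that solve a
system of Yang-Baxter type and define a quadratic algebra. From the generators
of this algebra one builds the quantum cotangent bundle of $GL(N)$, the quantum
Frobenius group, and an $L$-operator with commuting quantum traces. The RS Lax
matrix represents the $L$-operator algebra. The original proof consists of
several separate calculations. The cotangent bundle and the $L$-operator
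algebra rest on three matrix identities, which are left to direct verification.
The RS representation is checked entry by entry, with a division into cases and
two contour integrals.

Part of this has since been explained by a change of gauge. In the elliptic
case Hasegawa's factorized $L$-operator \cite{H} obeys a relation with a
non-dynamical $R$-matrix. This follows from the vertex-IRF correspondence (see
also \cite{Sh}), and the link with the dynamical matrices is made in
\cite{ACF,SZ}. In the rational case the classical gauge transformation was
found by Feh\'er and Pusztai \cite{FP}. Avan and Zambon \cite{AZ}, following
\cite{AR}, expressed $R$ and $\bar R$ through a constant $R$-matrix and a
Vandermonde-type matrix, and observed that the RS solution becomes constant as
well; see also \cite{OP}. The constant $R$-matrix is a divided difference
operator studied in \cite{SU,EH}. The closest work to ours is that of Arutyunov
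and Hardi \cite{AH}. They describe $R$ on polynomials in the basis used below,
and they note that this basis simplifies the relations with the momenta. For
the cotangent bundle relations they refer to \cite{AF}.

The aim of this paper is to prove the whole theorem without the three matrix
identities and without summing any series. The gauge is not new, although we
verify it in a few lines. It does not by itself remove the three identities,
since the coordinate and momentum matrices stay dynamical. Our contribution is
the treatment of these two matrices and of the traces.

The argument starts from the fact that the $i$-th interpolation polynomial does
not contain the $i$-th coordinate. For this reason the momentum matrix is a sum
of projectors multiplied by shifts, and so is its tensor square. The
$RLL$ relation then says only that the constant $R$-matrix preserves certain
lines and planes. This is read off from one exchange formula, a vertex-IRF
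relation of the kind found in \cite{EH}, which has the shape of Young's
seminormal form. The same formula gives the remaining relations of the
cotangent bundle, by an argument modeled on the theory of Jucys-Murphy elements
\cite{OV}.

Finally, the group element and the $L$-operator turn out to be the products
$hk$ and $kh$ of two matrices whose entries commute with each other. This
explains the quantum trace formula. We also obtain the commutativity of the
quantum traces from the $L$-operator algebra alone, so that it applies directly
to the RS representation.

\section{Dynamical $R$-matrices and quantum cotangent bundle}
In this section we fix the notation and state the theorem. Let
$\hbar,\gamma\in\mathbb{C}$, $\F=\mathbb{C}(q_1,\dots,q_N)$ and
$q_{ij}=q_i-q_j$. A superscript $(j)$ denotes the substitution
$q_j\to q_j+\hbar$. Let $\D$ be the algebra generated by $\F$ and the commuting
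invertible shifts $\tau_j=e^{-\hbar\partial/\partial q_j}$, so that
$\tau_j^{-1}f\tau_j=f^{(j)}$. We put
$$
Q=\operatorname{diag}(q_1,\dots,q_N),\qquad
P=\operatorname{diag}(\tau_1,\dots,\tau_N).
$$
Matrix entries lie in an associative algebra that contains $\F$, and contains
$\D$ whenever $P$ occurs. Numerical subscripts label tensor factors, $C$ is the
permutation matrix, $E_{ij}$ are the matrix units and $F_{ij}=E_{ii}-E_{ij}$.
We say that $X$ and $Y$ \emph{commute entrywise} if $X_1Y_2=Y_2X_1$. This
property passes to inverse matrices, and the entries of a matrix that commutes
entrywise with $Q$ commute with all of $\F$.

The two $R$-matrices are
\begin{equation}\label{Rdef}
R_{12}=1+\sum_{i\ne j}\frac{\hbar}{q_{ij}}\,F_{ij}\otimes F_{ji},\qquad
\bar R_{12}=1+\sum_{i\ne j}\frac{\hbar}{q_{ij}-\hbar}\,F_{ij}\otimes E_{jj}.
\end{equation}
Let $T$ and $U$ be invertible matrices that commute entrywise with each other
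and with $Q$, and satisfy
\begin{align}
T_1T_2&=T_2T_1R_{12}, & U_1U_2&=U_2U_1R_{12}^{-1},\label{TT}\\
T_1P_2&=P_2T_1\bar R_{12}, & U_1P_2&=P_2U_1\bar R_{12}.\label{TP}
\end{align}
The Frobenius conditions $Te=Ue=e$, where $e=(1,\dots,1)^\top$, may be imposed
but will not be needed. The theorem, which is the content of Section 3 of
\cite{AF}, consists of the following five statements.

\medskip\noindent
(A) \emph{The matrices \eqref{Rdef} satisfy}
\begin{gather}
R_{12}R_{21}=1,\qquad R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\label{YB}\\
R_{12}\bar R_{13}\bar R_{23}=\bar R_{23}\bar R_{13}P_3^{-1}R_{12}P_3,\label{YB2}\\
\bar R_{12}P_2^{-1}\bar R_{13}P_2=\bar R_{13}P_3^{-1}\bar R_{12}P_3.\label{YB3}
\end{gather}

\noindent
(B) \emph{The matrices $A=TQT^{-1}$ and $g=UPT^{-1}$ obey the relations of the
quantum cotangent bundle:}
\begin{equation}\label{cot}
[A_1,A_2]=\tfrac{\hbar}{2}[C,A_1-A_2],\qquad [A_1,g_2]=\hbar g_2C,\qquad
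[g_1,g_2]=0.
\end{equation}

\noindent
(C) \emph{Call $W$ a Frobenius operator if it commutes entrywise with $Q$ and}
\begin{equation}\label{WW}
R_{12}W_2W_1=W_1W_2R_{12},\qquad
W_1P_2\bar R_{12}^{-1}=P_2\bar R_{12}^{-1}W_1 .
\end{equation}
\emph{Call $L$ an $L$-operator if}
\begin{gather}
[Q_1,L_2]=\hbar L_2\sum_iE_{ii}\otimes E_{ii},\label{QL}\\
L_1\bar R_{21}^{-1}L_2\bar R_{12}^{-1}R_{12}\bar R_{21}
=R_{12}L_2\bar R_{12}^{-1}L_1.\label{LL}
\end{gather}
\emph{If $W$ is a Frobenius operator, then $WP$ is an $L$-operator. The matrix
$T^{-1}U$ is a Frobenius operator, and $L=T^{-1}UP$ satisfies
$T_1R_{12}L_2=L_2T_1\bar R_{12}$.}

\medskip\noindent
(D) \emph{For any $L$-operator the quantum traces}
\begin{equation}\label{In}
I_n=\tr_{12}\Big[C_{12}^{\top_2}
\big(L_1\bar R_{21}^{\top_2}R_{12}^{\top_2}\big)^{n-1}L_1\Big]
\end{equation}
\emph{commute with each other. Here $\top_2$ is the transposition in the second
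factor. For $L=T^{-1}UP$ one has $I_n=\tr g^n$. For any Frobenius operator the
elements}
\begin{equation}\label{Jn}
J_n=\tr_{1\dots n}\big[\hat R_{12}\cdots\hat R_{n-1,n}W_1\cdots W_n\big],
\qquad \hat R=RC,
\end{equation}
\emph{commute with each other and with $\D$.}

\medskip\noindent
(E) \emph{The matrix}
\begin{equation}\label{W}
W_{ij}=\frac{\prod_{a\ne i}(q_{aj}+\gamma)}{\prod_{a\ne j}q_{aj}}
\end{equation}
\emph{is a Frobenius operator with $We=e$. Hence the RS Lax matrix
$L_{ij}=W_{ij}\tau_j$ is an $L$-operator.}

\medskip
In \cite{AF} the commutativity of the $I_n$ is deduced from $I_n=\tr g^n$, so
(D) is slightly more general than the original statement. The Calogero-Moser
systems, also discussed in \cite{AF}, are a separate subject and are not
considered here.

\section{Polynomial gauge and exchange formula}
In this section we pass to the gauge in which $R$ is constant, prove (A), and
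derive the exchange formula on which the rest depends.

We identify a row $(v_1,\dots,v_N)$ with the polynomial $\sum_av_ax^{a-1}$.
Rows in the tensor square are then polynomials $f(x,y)$ of degree less than $N$
in each variable. Matrices act on rows from the right, $f\mapsto f\cdot X$. Put
$$
\pi_i(x)=\prod_{a\ne i}(x-q_a),\qquad \pi_{ij}(x)=\prod_{a\ne i,j}(x-q_a),
\qquad \phi_{ij}=\pi_{ij}(x)\pi_{ij}(y),
$$
where $i\ne j$. Let $\Phi$ be the matrix with rows $\pi_1,\dots,\pi_N$. It is
invertible, since $\pi_i(q_j)\ne0$ exactly when $i=j$. Clearly
\begin{equation}\label{pi}
\pi_i-\pi_j=q_{ij}\pi_{ij},\qquad \pi_i^{(j)}=\pi_i-\hbar\pi_{ij},\qquad
\pi_i^{(i)}=\pi_i .
\end{equation}

The divided difference $\partial f=(f(x,y)-f(y,x))/(x-y)$ preserves our space
of polynomials. Its values are symmetric, and it commutes with multiplication
by symmetric polynomials. In particular,
\begin{equation}\label{dd}
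\partial\big[(x-a)(y-b)\phi_{ij}\big]=(a-b)\phi_{ij}.
\end{equation}
We define constant matrices $\sR$ and $\sigma=\sR C$ by
\begin{equation}\label{sigma}
f\cdot\sR=f+\hbar\partial f,\qquad
f\cdot\sigma=f(y,x)+\hbar\partial f=f-(x-y-\hbar)\partial f .
\end{equation}
For a matrix $X$ over $\F$ we write
$X_1^{[2]}=P_2^{-1}X_1P_2=\sum_jX^{(j)}\otimes E_{jj}$. This is again a matrix
over $\F$. The gauge transformation (cf.\ \cite{AZ,AH}) reads
\begin{equation}\label{gauge}
R_{12}\Phi_1\Phi_2=\Phi_1\Phi_2\sR_{12},\qquad
\bar R_{12}\Phi_1^{[2]}=\Phi_1 .
\end{equation}
To check it, note that the only nonzero row of $F_{ij}\Phi$ is the $i$-th one,
equal to $q_{ij}\pi_{ij}$. So for $i\ne j$ the row $(i,j)$ of
$(R_{12}-1)\Phi_1\Phi_2$ is $\hbar q_{ji}\phi_{ij}$, which equals
$\hbar\partial[\pi_i(x)\pi_j(y)]$ by \eqref{dd}. For $i=j$ both rows vanish. In
the $j$-th block of $\bar R_{12}\Phi_1^{[2]}$ the row $i\ne j$ is
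$\pi_i^{(j)}+\hbar\pi_{ij}=\pi_i$, and the row $j$ is $\pi_j^{(j)}=\pi_j$.

Now we prove (A). By \eqref{gauge}, both sides of \eqref{YB2} equal
$\Phi_1\Phi_2\sR_{12}P_3^{-1}(\Phi_1\Phi_2)^{-1}P_3$, and both sides of
\eqref{YB3} equal $\Phi_1(P_2P_3)^{-1}\Phi_1^{-1}P_2P_3$. Equations \eqref{YB}
become
\begin{equation}\label{braid}
\sigma^2=1,\qquad \sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,
\end{equation}
where $\sigma_a$ acts in the factors $a$ and $a+1$. These relations are
classical \cite{Lu,EH}, and we include a proof for completeness. The first
holds because $\partial^2=0$ and $\partial$ anticommutes with the exchange of
$x$ and $y$. Both sides of the second are palindromes, so we may treat
$\sigma_1,\sigma_2$ as operators acting from the left on
$\mathbb{C}[x_1,x_2,x_3]$. They satisfy $\sigma_ax_{a+1}=x_a\sigma_a-\hbar$.
Applying this twice shows that each side $X$ of the braid relation obeys
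$$
Xx_3=x_1X-\hbar\sigma_2\sigma_1-\hbar .
$$
Hence the difference $D$ of the two sides obeys $Dx_3=x_1D$. The substitution
$x_a\to-x_{4-a}$ exchanges $\sigma_1$ and $\sigma_2$, so also $Dx_1=x_3D$.
Since $D$ commutes with $x_1+x_2+x_3$, it commutes with $x_2$. As $D$
annihilates $1$, it annihilates every monomial.

We turn to the coordinate and momentum matrices in the new gauge,
$$
K=\Phi^{-1}Q\Phi,\qquad M=\Phi^{-1}P\Phi .
$$
Let $\Pi_i=\Phi^{-1}E_{ii}\Phi$ be the projectors of the basis $\pi_i$. Since
$\pi_i$ does not contain $q_i$, the shift $\tau_i$ commutes with $E_{ii}\Phi$.
Therefore
$$
K=\sum_iq_i\Pi_i,\qquad M^{-1}=\sum_i\Pi_i\tau_i^{-1}.
$$
In the tensor square we use the basis $\psi_{ij}=\pi_i^{(j)}(x)\pi_j(y)$, whose
projectors are $\Pi_{ij}=\Pi_i^{(j)}\otimes\Pi_j$. Here $i=j$ is allowed.
Moving $\tau_j^{-1}$ to the right in $M_2^{-1}M_1^{-1}$ and in $M_2^{-1}K_1$,
we find
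\begin{gather}
(M_1M_2)^{-1}=\sum_{i,j}\Pi_{ij}\,\tau_i^{-1}\tau_j^{-1},\label{MMproj}\\
Y:=M_2^{-1}K_1M_2=\sum_{i,j}(q_i+\hbar\delta_{ij})\Pi_{ij},\qquad
K_2=\sum_{i,j}q_j\Pi_{ij}.\label{Y}
\end{gather}

It remains to see how $\sigma$ acts on this basis. The polynomial $\psi_{ii}$
is symmetric, so it is fixed. For $i\ne j$ we have
$\psi_{ij}=(x-q_j-\hbar)(y-q_i)\phi_{ij}$, whence
$$
\partial\psi_{ij}=(\hbar-q_{ij})\phi_{ij},\qquad
\psi_{ij}-\psi_{ji}=-q_{ij}(x-y-\hbar)\phi_{ij}.
$$
Substituting into \eqref{sigma} gives the exchange formula
\begin{equation}\label{ex}
\psi_{ij}\cdot\sigma=\psi_{ji}+\frac{\hbar}{q_{ij}}(\psi_{ij}-\psi_{ji}).
\end{equation}

We draw two consequences. First, $\sigma$ preserves each line $\F\psi_{ii}$ and
each plane $\F\psi_{ij}+\F\psi_{ji}$. So it commutes with $\Pi_{ii}$ and
$\Pi_{ij}+\Pi_{ji}$, which are the coefficients of the shifts in
\eqref{MMproj}. Being constant, it commutes with the shifts too. Thus
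\begin{equation}\label{MM}
\sigma M_1M_2=M_1M_2\sigma .
\end{equation}
Second, \eqref{Y} and \eqref{ex} give, for $i\ne j$,
$$
\psi_{ij}\cdot(\sigma K_2+\hbar)
=q_i\psi_{ji}+\frac{\hbar}{q_{ij}}(q_j\psi_{ij}-q_i\psi_{ji})+\hbar\psi_{ij}
=q_i\,\psi_{ij}\cdot\sigma=\psi_{ij}\cdot Y\sigma .
$$
For $i=j$ the first and last expressions both equal $(q_i+\hbar)\psi_{ii}$.
Hence
\begin{equation}\label{JM}
\sigma K_2\sigma+\hbar\sigma=Y .
\end{equation}

\section{Quantum $L$-operator algebra}
In this section we deduce (B)--(E) from \eqref{MM} and \eqref{JM}. Put
$$
t=T\Phi,\qquad u=U\Phi,\qquad k=t^{-1}.
$$
By \eqref{gauge}, the relations \eqref{TP} say that $t$ and $u$ commute
entrywise with $P$. Their entries therefore commute with all of $\D$, and the
three matrices $u$, $M$, $k$ commute entrywise with one another. The relations
\eqref{TT} become $t_1t_2=t_2t_1\sR_{12}$ and $u_1u_2\sR_{12}=u_2u_1$, that is,
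\begin{equation}\label{uk}
Cu_1u_2=u_1u_2\sigma,\qquad \sigma k_1k_2=k_1k_2C .
\end{equation}

Let us prove (B). We have $g=uMk$, so $g_1g_2=(u_1u_2)(M_1M_2)(k_1k_2)$. By
\eqref{uk} and \eqref{MM} this product commutes with $C$, which means that
$[g_1,g_2]=0$. Next, $A=tKk$, so conjugation by $t_2t_1$ takes $K_2$ to $A_2$.
By \eqref{uk} it takes $\sigma$ to $C$. Thus \eqref{JM} gives
$$
A_2=t_2t_1K_2k_1k_2,\qquad A_1+\hbar C=t_2t_1Yk_1k_2 .
$$
The matrices $K_2$ and $Y$ commute by \eqref{Y}. Hence
$[A_1+\hbar C,A_2]=0$, which is the first relation in \eqref{cot}. The second
follows from $M_2Y=K_1M_2$:
$$
g_2(A_1+\hbar C)=u_2M_2t_1Yk_1k_2=u_2t_1K_1M_2k_1k_2=A_1g_2 .
$$

For (C) we first rewrite the definitions. Relation \eqref{QL} says that
$q_iL_{aj}=L_{aj}q_i^{(j)}$. So for any matrix $X$ over $\F$
\begin{equation}\label{shift}
X_1L_2=L_2X_1^{[2]},\qquad\text{and by \eqref{gauge}}\qquad
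L_2\bar R_{12}^{-1}=\Phi_1L_2\Phi_1^{-1}.
\end{equation}
This applies in particular to $L=P$. Let $W$ commute entrywise with $Q$, let
$L$ satisfy \eqref{QL}, and put
$$
w=\Phi^{-1}W\Phi,\qquad \ell=\Phi^{-1}L\Phi .
$$
The map $X\mapsto(\Phi_1\Phi_2)^{-1}X\Phi_1\Phi_2$ acts by
$$
R_{12}\mapsto\sigma C,\qquad W_1\mapsto w_1,\qquad
P_2\bar R_{12}^{-1}\mapsto M_2,\qquad L_2\bar R_{12}^{-1}\mapsto\ell_2,
$$
and likewise with the two factors exchanged. We apply it to \eqref{WW}, and to
\eqref{LL} multiplied on the right by $\bar R_{21}^{-1}$. The result is
\begin{align}
\eqref{WW}\ &\Longleftrightarrow\ [\sigma,w_1w_2]=0
\ \text{ and the entries of $w$ commute with $\D$},\label{critW}\\
\eqref{LL}\ &\Longleftrightarrow\ [\sigma,\ell_1\ell_2]=0.\label{critL}
\end{align}
Now let $W$ be a Frobenius operator. Then $L=WP$ satisfies \eqref{QL} because
$P$ does. Moreover $\ell=wM$, and $\ell_1\ell_2=(w_1w_2)(M_1M_2)$ commutes with
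$\sigma$ by \eqref{critW} and \eqref{MM}. So $L$ is an $L$-operator. For
$W=T^{-1}U$ we have $w=ku$, and \eqref{critW} holds by \eqref{uk}. The last
relation in (C) comes directly from \eqref{TP} and \eqref{TT}:
$$
L_2T_1\bar R_{12}=T_2^{-1}U_2T_1P_2=T_2^{-1}T_1T_2L_2=T_1R_{12}L_2 .
$$

We come to (D), beginning with a standard argument for commuting traces (cf.\
\cite{M}). By \eqref{braid}, the $\sigma_a$ generate a representation $\rho$ of
the symmetric group $S_n$ by constant matrices. If $[\sigma,m_1m_2]=0$, then
$\rho$ commutes with $m_1\cdots m_n$. Hence
$$
s\mapsto\tr\big[\rho(s)\,m_1\cdots m_n\big]
$$
is a class function on $S_n$. Let $H_n(m)$ be its value on an $n$-cycle. The
products $H_a(m)H_b(m)$ and $H_b(m)H_a(m)$ are values of the class function on
$S_{a+b}$ at two permutations of the same cycle type. So the $H_n(m)$ commute.

Conjugating by $\Phi_1\cdots\Phi_n$ under the trace in \eqref{Jn}, we get
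$J_n=H_n(w)$. Together with \eqref{critW}, this proves both assertions about
$J_n$.

Next we show that $I_n=H_n(\ell)$ for any $L$-operator. Let
$\omega=\sum_ie_i\otimes e_i$, where $e_i$ are the standard columns, so that
$C^{\top_2}=\omega\omega^\top$. Put $\Gamma=\Phi\otimes(\Phi^{-1})^\top$. Then
$\Gamma\omega=\omega$ and $\omega^\top\Gamma=\omega^\top$. Also
$\bar R_{21}^{\top_2}\omega=\omega$, because $F_{ij}^\top e_j=0$. Transposing
\eqref{gauge} and using the first formula in \eqref{shift}, we obtain
$$
R_{12}^{\top_2}=\Gamma\sR_{12}^{\top_2}\Gamma^{-1},\qquad
L_1\bar R_{21}^{\top_2}=(\Phi_2^{-1})^\top L_1\Phi_2^\top
=\Gamma\ell_1\Gamma^{-1}.
$$
Therefore $I_n=\omega^\top(\ell_1\sR_{12}^{\top_2})^{n-1}\ell_1\omega$. With
upper indices labeling rows, $(\sR^{\top_2})^{ab}_{cd}=\sigma^{ad}_{bc}$. Thus
$$
I_n=\sum\sigma^{b_1c_2}_{c_1a_2}\sigma^{b_2c_3}_{c_2a_3}\cdots
\sigma^{b_{n-1}c_n}_{c_{n-1}a_n}\,\ell_{a_1b_1}\cdots\ell_{a_nb_n}
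=\tr\big[\sigma_{n-1}\cdots\sigma_1\,\ell_1\cdots\ell_n\big],
$$
where the sum runs over all indices subject to $c_1=a_1$ and $c_n=b_n$. This is
$H_n(\ell)$, so the $I_n$ commute by \eqref{critL}.

Now let $L=T^{-1}UP$ and $h=uM$, so that
$$
g=hk,\qquad \ell=kh,\qquad Ch_1h_2=h_1h_2\sigma .
$$
Put $\mathbf{h}=h_1\cdots h_n$ and $\mathbf{k}=k_1\cdots k_n$. These commute
entrywise, so $g_1\cdots g_n=\mathbf{hk}$, $\ell_1\cdots\ell_n=\mathbf{kh}$,
and the trace is cyclic on them. Since the entries of $g$ commute,
\begin{align*}
\tr g^n&=\tr\big[C_{12}\cdots C_{n-1,n}\,\mathbf{hk}\big]
=\tr\big[\mathbf{h}\,\sigma_1\cdots\sigma_{n-1}\mathbf{k}\big]\\
&=\tr\big[\sigma_1\cdots\sigma_{n-1}\mathbf{kh}\big]=H_n(\ell)=I_n .
\end{align*}
This proves (D).

Finally we prove (E). The entries \eqref{W} are
$W_{ij}=\pi_i(q_j-\gamma)/\pi_j(q_j)$, so Lagrange interpolation gives
$$
\pi_i(x-\gamma)=\sum_jW_{ij}\pi_j(x).
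$$
Comparing leading coefficients we get $We=e$. The same identity says that $w$
is the constant matrix of the translation $f(x)\mapsto f(x-\gamma)$. A
simultaneous translation of $x$ and $y$ commutes with \eqref{sigma}. Hence
\eqref{critW} holds, $W$ is a Frobenius operator, and $WP$ is an $L$-operator
by (C). The theorem is proved.

\section{Conclusion}
After the gauge transformation, the quantum cotangent bundle and the
$L$-operator algebra are both controlled by the exchange formula \eqref{ex}.
The matrices $g=uMk$ and $\ell=kuM$ are cyclic rearrangements of the same three
factors. The RS model is obtained by replacing $ku$ with a translation.

It is natural to ask how far the method extends. For the hyperbolic model,
quantum trace formulae of the form \eqref{In} were proposed in \cite{AKO}.
There one expects Hecke operators to take the place of $\sigma$, and a dilation
to take the place of the translation. It would also be interesting to apply the
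projector expansion \eqref{MMproj} to the spin model of \cite{AH}. We have not
treated these cases.

\begin{thebibliography}{99}
{\small
\bibitem{R} S.N.M.Ruijsenaars, Commun.Math.Phys. 110 (1987) 191.
\bibitem{AT} J.Avan and M.Talon, Phys.Lett. B303 (1993) 33.
\bibitem{Sur} Yu.B.Suris, Why are the rational and hyperbolic
Ruijsenaars-Schneider hierarchies governed by the same $R$-operators as the
Calogero-Moser ones?, hep-th/9602160.
\bibitem{AF} G.E.Arutyunov and S.A.Frolov, Quantum dynamical $R$-matrices and
quantum Frobenius group, q-alg/9610009.
\bibitem{AH} G.Arutyunov and L.Hardi, Quantized quiver varieties and the
quantum spin Ruijsenaars-Schneider model, arXiv:2508.07862.
\bibitem{H} K.Hasegawa, Ruijsenaars' commuting difference operators as
commuting transfer matrices, q-alg/9512029.
\bibitem{Sh} Y.Shibukawa, Vertex-IRF correspondence and factorized
$L$-operators for an elliptic $R$-operator, q-alg/9412015.
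\bibitem{ACF} G.E.Arutyunov, L.O.Chekhov and S.A.Frolov, $R$-matrix
quantization of the elliptic Ruijsenaars-Schneider model, q-alg/9612032.
\bibitem{SZ} I.Sechin and A.Zotov, Associative Yang-Baxter equation for quantum
(semi-)dynamical $R$-matrices, arXiv:1511.08761.
\bibitem{FP} L.Feh\'er and B.G.Pusztai, On the classical $R$-matrix of the
degenerate Calogero-Moser models, math-ph/9912021.
\bibitem{AZ} J.Avan and C.Zambon, On the semi-dynamical reflection equation:
solutions and structure matrices, arXiv:0707.3036.
\bibitem{AR} J.Avan and G.Rollet, Parametrization of semi-dynamical quantum
reflection algebra, math/0611184.
\bibitem{OP} O.Ogievetsky and T.Popov, $R$-matrices in rime, arXiv:0704.1947.
\bibitem{SU} Y.Shibukawa and K.Ueno, Completely $\mathbb{Z}$ symmetric $R$
matrix, Lett.Math.Phys. 25 (1992) 239.
\bibitem{EH} R.Endelman and T.J.Hodges, Generalized Jordanian $R$-matrices of
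Cremmer-Gervais type, Lett.Math.Phys. 52 (2000) 225; math/0003066.
\bibitem{OV} A.Okounkov and A.Vershik, A new approach to representation theory
of symmetric groups, Selecta Math. 2 (1996) 581.
\bibitem{Lu} G.Lusztig, Affine Hecke algebras and their graded version,
J.Amer.Math.Soc. 2 (1989) 599.
\bibitem{M} J.M.Maillet, Phys.Lett. B245 (1990) 480.
\bibitem{AKO} G.Arutyunov, R.Klabbers and E.Olivucci, Quantum trace formulae
for the integrals of the hyperbolic Ruijsenaars-Schneider model,
arXiv:1902.06755.
}
\end{thebibliography}
\end{document}
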